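\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[$\pi_1$ of smooth loci in every rank]{The Fundamental Groups of Smooth Loci of Log Del Pezzo Surfaces of Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

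\begin{abstract}
For each value of the Picard number, we determine the groups which occur as the fundamental group of the smooth locus of a complex log del Pezzo surface. This corrects and completes a table of C.~Xu, and answers his question on surfaces of rank one.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. By a \emph{log del Pezzo surface} we mean a projective surface $R$ with quotient singularities and with $-K_R$ ample. Its \emph{rank} $\rho(R)$ is its Picard number. Gurjar--Zhang \cite{GZ} and Keel--McKernan \cite{KM} proved that the fundamental group $\pi_1(R^{sm})$ of the smooth locus is finite. In this paper we find all of these groups, rank by rank.

We use the framework of Xu \cite{Xu}. The universal cover of $R^{sm}$ extends to a finite cover $S\to R$. The surface $S$ is again log del Pezzo, hence rational, and $\pi_1(R^{sm})$ acts on it freely outside a finite set.

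\begin{defn}[\cite{Xu}]
A finite group $G$ acts on a projective surface $S$ \emph{with isolated fixed points} (IFP) if $S$ has only quotient singularities and $S^g$ is finite for all $g\neq 1$.
\end{defn}

This leads to the three problems posed in \cite{Xu}. One has to find the groups which act with IFP (1) on a rational surface, (2) on a log del Pezzo surface, and (3) on a log del Pezzo surface with simply connected smooth locus.

We write $A:B$ for a semidirect product with $A$ normal, $D_{2n}$ and $Q_{4n}$ for the dihedral and dicyclic groups of orders $2n$ and $4n$, and $\bar O,\bar I$ for the binary octahedral and icosahedral groups. We put $V=D_4=(\Z/2)^2$ and count it as dihedral. The $k$-th cyclotomic polynomial is $\Phi_k$.

\begin{thm}\label{main}
A finite group acts with {\rm IFP} on some rational surface if and only if it is of one of the following types.
\begin{enumerate}
\item[(I)]
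\begin{enumerate}
\item[(a)] $\Z/k$;
\item[(b)] $\Z/n:\Z/2k$, where $n\ge3$ is odd, $\gcd(n,k)=1$, and a generator acts by inversion;
\item[(c)] $V:\Z/3k$ and $Q_8:\Z/3k$, where $k$ is odd and a generator acts with order $3$;
\item[(d)] $H\times\Z/k$, where $H$ is $D_{2n}$ or $Q_{4n}$ with $n$ even, or $S_4$, $\bar O$, $A_5$ or $\bar I$, and $\gcd(k,|H|)=1$.
\end{enumerate}
\item[(II)] The groups of order $4mn$
$$P^{d,e}_{m,n}=\langle x,y\mid x^{2m}=1,\ yx^2y^{-1}=x^{-2},\ (xy)^2=x^{2m/d},\ y^{2n}=x^{2m/e}\rangle,$$
where $d,e\in\{1,2\}$ divide $m$ and $\gcd(n,m/e)=1$.
\item[(III)] The fiber products $O_m(H)=D_{6m}\times_{S_3}H$, where $m$ is odd and $H$ is $S_4$, $\GL_2(\F_3)$ or $\bar O$.
\item[(IV)] $\Z/n:\Z/k$, where $k\in\{3,4,6\}$ and a generator acts as multiplication by an integer $r$ with $\Phi_k(r)\equiv0 \bmod n$.
\item[(V)] $(\Z/3)^2:H$, where $H\subset\SL_2(\F_3)$ is $\Z/2$, $\Z/4$ or $Q_8$.
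\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
A finite group acts with {\rm IFP} on some log del Pezzo surface if and only if it is of one of the types {\rm (I)--(IV)}.
\end{thm}

The answer to the third problem depends on the rank. We call the following groups \emph{special}:
$$P^{1,1}_{m,n}\quad(m,n\ge2\text{ coprime}),\qquad O_m(S_4)\quad(m\ge3\text{ odd}).$$

\begin{thm}\label{main3}
Fix $\rho\ge1$. The groups $\pi_1(R^{sm})$, where $R$ runs over the log del Pezzo surfaces of rank $\rho$, are exactly
\begin{enumerate}
\item the groups of types {\rm (I)--(IV)}, if $\rho\ge2$;
\item the groups of types {\rm (I)--(IV)} which are not special, if $\rho=1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{homology}
In each rank, the groups $H_1(R^{sm},\Z)$ are exactly the finite cyclic groups, $\Z/2\times\Z/2k$ with $k$ odd, $\Z/2\times\Z/4$ and $(\Z/3)^2$.
\end{cor}

The closest earlier work is \cite{Xu}. Using the tables of Dolgachev and Iskovskikh \cite{DI}, Xu gave lists for problems (1) and (2). He realized many of the groups as fundamental groups, in particular those of type (I), and left three series undecided. Our results differ from his in three ways.

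First, the three series are settled. Apart from degenerate members of type (I), they consist of the special groups. In \cite[5.4]{Xu} it is asked whether $\pi_1(S^{sm})$ must contain $\Z/2$ when $S$ has rank one and carries one of the corresponding actions. We prove this in (\ref{obstruction}) for every action of a special group. In higher rank the special groups do occur.

Second, the list of \cite[1.2]{Xu} is incomplete. For instance, it omits $\GL_2(\F_3)=O_1(\GL_2(\F_3))$ and the semidihedral $2$-groups $P^{1,2}_{2^j,1}$, $j\ge2$. All of these are fundamental groups in rank one.

Third, the groups $\Z/2\times(\Z/n:\Z/3)$ of that list have to be replaced by $\Z/n:\Z/6$. In particular the group $\Z/3\times\Z/6$, allowed in \cite[1.4]{Xu}, does not occur. The source of these discrepancies is explained in (\ref{comparison}).

Before \cite{Xu}, Zhang had found nonabelian examples, among them groups of orders $16$ and $20$ acting on $\P^1\times\P^1$ (\cite{Zh1}, \cite[4.8]{Zh2}). More recently, Gachet, Liu and Moraga \cite{GLM} described the orbifold fundamental groups of log Calabi--Yau surface pairs up to bounded index, and Lacini \cite{La} arranged the rank one log del Pezzo surfaces into series. We do not use these results. We do use a theorem of Prokhorov \cite{Pr}, which replaces the tables of \cite{DI} in degree at most $4$.

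Theorems (\ref{main}), (\ref{main2}) and (\ref{main3}) are proved in Sections 3, 4 and 5 respectively.

\section{Local Results and Group Extensions}

A finite subgroup of $\GL_2(\C)$ is \emph{small} if it acts freely on $\C^2\setminus\{0\}$. A \emph{polyhedral} group is a finite subgroup of $\PGL_2(\C)$.

\begin{lemma}\label{typeI}
The groups of type {\rm (I)} are exactly the quotients of small groups. In particular, they include the polyhedral groups, and their subgroups are of type {\rm (I)}. Every noncyclic one is isomorphic to $\Gamma$ or $\Gamma/\{\pm1\}$ for a nonabelian small group $\Gamma$.
\end{lemma}
\begin{proof}
By the classical list (\cite{Br}, \cite[Theorem 2]{Mi}), the small groups are, as abstract groups, those in (a), those in (b) with $k$ even, and those in (c), (d) built from $Q_8$, $Q_{4n}$, $\bar O$ or $\bar I$. Dividing by the central involution gives the other groups of type (I).

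It remains to see that type (I) is closed under quotients. In (d) the two factors have coprime orders, so a quotient is a product of quotients. In (b) and (c), first divide by the intersection of the normal subgroup with the first factor. Unless this kills the first factor, what is left of the normal subgroup lies in the central subgroup $\Z/k$. In each case the quotient is on the list.
\end{proof}

Let $G$ act on $S$ with IFP, and let $P\in S$ have stabilizer $G_P$. Write the germ $(S,P)$ as $(\C^2,0)/K$ with $K$ small. The lifts of the elements of $G_P$ form a finite group $\Gamma_P$ which acts freely off the origin. After linearization $\Gamma_P$ is small, and $G_P=\Gamma_P/K$. The germ of $S/G$ at the image of $P$ is $(\C^2,0)/\Gamma_P$. We call $\Gamma_P$ the \emph{local group}.

Parts (1) and (2) of the next lemma are the necessary conditions of \cite[1.3]{Xu}. For (2) we use the fixed point argument of Koll\'ar and Szab\'o \cite{KS}.

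\begin{lemma}\label{local}
Let $G$ act on $S$ with {\rm IFP}, and let $Y$ be a smooth projective surface which is $G$-birational to $S$.
\begin{enumerate}
\item A curve on $Y$ fixed pointwise by some $g\ne1$ is contracted in $S$ and is rational.
\item An abelian subgroup of $G$ with a fixed point on $Y$ is cyclic.
\item A subgroup of $G$ which fixes a point of $S$ or of $Y$, or preserves an irreducible rational curve on $Y$, is of type {\rm (I)}.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $G_P$ are of type (I) by (\ref{typeI}). Let $C\subset Y$ be an irreducible curve with stabilizer $H$. If $C$ is not contracted in $S$, then $H$ acts faithfully on $C$, so $H$ is polyhedral when $C$ is rational. If $C$ is contracted to $P$, then $H\subset G_P$, and $C$ is rational because $S$ has rational singularities. This gives (1) and (3), where a fixed point of $Y$ is first blown up.

For (2), replace the germ $\C^2/K$ at each point with nontrivial stabilizer by $(\mathrm{Bl}_0\C^2)/K$. Call the result $S'$. The stabilizer of a line in a small group is cyclic, so all points of $S'$ have cyclic stabilizers. A fixed point of an abelian group on $Y$ survives equivariant blow-ups, because the group has an eigenvector in the tangent space. Resolving $Y\dashrightarrow S'$, we get a fixed point on $S'$.
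\end{proof}

Types (II) and (III) arise as follows. We call $G$ a \emph{twisted extension} if we are given a normal subgroup $Z\cong\Z/m$ with $\bar G=G/Z$ noncyclic polyhedral, and a nontrivial character $\chi:\bar G\to\{\pm1\}$, such that
\begin{enumerate}
\item[$\bullet$] $gzg^{-1}=z^{\chi(g)}$ for all $g\in G$ and $z\in Z$, and
\item[$\bullet$] every cyclic subgroup of $\ker\chi\subset\bar G$ has cyclic preimage in $G$.
\end{enumerate}

Write $\bar G$ as a triangle group, with generators $\bar x_1,\bar x_2$ and $\bar x_3=\bar x_1\bar x_2$ of orders $n_1,n_2,n_3$. The character $\chi$ is nontrivial on exactly two of them, which we may take to be $\bar x_1$ and $\bar x_2$. Then $n_1$ and $n_2$ are even, so we may assume that the \emph{signature} $(n_1,n_2,n_3)$ is
$$(2,2,n),\qquad(2,2k,2)\qquad\text{or}\qquad(2,4,3).$$
A generator of a quotient of a finite cyclic group lifts to a generator. So we can choose lifts $x_1,x_2$ such that $x_3=x_1x_2$ generates the preimage of $\langle\bar x_3\rangle$. Then $z=x_3^{n_3}$ generates $Z$. For $i=1,2$, the element $\epsilon_i=x_i^{n_i}\in Z$ is both centralized and inverted by $x_i$. Hence the orders $d$ of $\epsilon_1$ and $e$ of $\epsilon_2$ are $1$ or $2$.

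\begin{lemma}\label{extension}
A twisted extension of signature $(2,2k,l)$ satisfies $\gcd(k,m/e)=1$ and has the presentation
\begin{equation}\label{pres}
\begin{split}
\langle x_1,x_2,z\mid\ & z^m=1,\ x_1zx_1^{-1}=x_2zx_2^{-1}=z^{-1},\\
& x_1^2=z^{m/d},\ x_2^{2k}=z^{m/e},\ (x_1x_2)^l=z\rangle .
\end{split}
\end{equation}
It is of type {\rm (I)}, {\rm (II)} or {\rm (III)}. Conversely, every group of type {\rm (II)} or {\rm (III)} has a presentation \eqref{pres} in which $l=2$ or $(k,l)=(2,3)$, the numbers $d,e\in\{1,2\}$ divide $m$, and $\gcd(k,m/e)=1$.
\end{lemma}
\begin{proof}
The relations hold in $G$, and they define a group of order at most $m|\bar G|$. So they present $G$. The abelian group $\langle z,x_2^2\rangle$ is defined by $z^m=1$ and $(x_2^2)^k=z^{m/e}$. It is cyclic by assumption, which means that $\gcd(k,m/e)=1$.

If $l=2$, the substitution $x=x_1x_2$, $y=x_2^{-1}$ turns \eqref{pres} into the presentation of $P^{d,e}_{m,k}$.

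If $(k,l)=(2,3)$, then $(m,d,e)$ is $(m',1,1)$, $(2m',1,2)$ or $(2m',2,2)$ with $m'$ odd. Now $O_{m'}(H)$ is a twisted extension of $S_4$, with $Z$ the product of $\Z/m'$ and the center of $H$. For $H=S_4$, $\GL_2(\F_3)$, $\bar O$, a transposition lifts to $H$ with order $2,2,4$ and a $4$-cycle lifts with order $4,8,8$. So these groups have the three sets of invariants above, and are therefore the groups \eqref{pres}.

Finally, let the signature be $(2,2,n)$. Then $\langle x_3\rangle$ has index $2$ and $x_1x_3x_1^{-1}=\epsilon_1\epsilon_2x_3^{-1}$. If $\epsilon_1=\epsilon_2$, then $G$ is dihedral or dicyclic. Otherwise $n$ is even, because $x_1$ inverts $x_3^n$. Replacing $Z$ by $\langle x_3^2\rangle$, we are in the case $l=2$.
\end{proof}

\begin{lemma}\label{special}
A special group has dihedral Sylow $2$-subgroups and no cyclic subgroup of index $2$. It is not of type {\rm (I)}, {\rm (IV)} or {\rm (V)}.
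\end{lemma}
\begin{proof}
In $P^{1,1}_{m,n}$ we have $x^{-1}yx=x^{-2}y^{-1}$, and squaring gives $x^{-1}y^2x=y^{-2}$. Thus $P^{1,1}_{m,n}\cong P^{1,1}_{n,m}$, and we may assume that $m\ge3$ is odd. By (\ref{extension}),
$$P^{1,1}_{m,n}\cong\Z/m:D_{4n},$$
where $D_{4n}$ acts through a sign character with kernel $D_{2n}$. A rotation of order $2n$ inverts $\Z/m$, so there is no cyclic subgroup of index $2$. But this group maps onto $V$, and a group of type (I) which maps onto $V$ has such a subgroup. So it is not of type (I).

The same two conclusions hold for $O_m(S_4)$, which contains $P^{1,1}_{m,2}$. In both cases the Sylow $2$-subgroups are dihedral. In types (IV) and (V) they are cyclic, $\Z/2\times\Z/4$ or $Q_8$.
\end{proof}

\section{Birational Classification of the Actions}

In this section $G$ acts with IFP on a rational surface $S$. By equivariant resolution and the equivariant minimal model program \cite[Section 3]{DI}, $S$ is $G$-birational to a smooth surface $Y$ which is either a $G$-conic bundle over $\P^1$ or a del Pezzo surface with $\Pic(Y)^G\cong\Z$. We will use the following consequence of (\ref{local})(2) several times:
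\begin{quote}
$(\ast)$ If $Y=\P^1\times\P^1$, the intersections of $G$ with the two factors of $\PGL_2\times\PGL_2$ have coprime orders.
\end{quote}

\medskip
\noindent{\bf The Case of Conic Bundles}

Let $Z$ be the kernel of the action of $G$ on the base. We call the conic bundle \emph{twisted} if $Z$ is cyclic and nontrivial, $G/Z$ is not cyclic, and the horizontal part of $Y^Z$ consists of two sections $E,E'$ which are exchanged by $G$. These sections are disjoint, since $Y^Z$ is smooth.

\begin{prop}\label{conic}
Let $Y$ be a $G$-conic bundle, and assume that $G$ is not of type {\rm (I)}. If $Z$ is cyclic, the bundle is twisted. If $Z$ is not cyclic, then $Y=\P^1\times\P^1$ and the other projection is twisted.
\end{prop}
\begin{proof}
By (\ref{local})(3), $G$ preserves no point and no rational curve. So it preserves no fiber, and $G/Z$ is not cyclic. Also $Z\ne1$, since $G$ is not polyhedral.

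If $Z$ is cyclic, the horizontal part of $Y^Z$ has degree $2$ over the base. Its components are rational by (\ref{local})(1), so none of them is $G$-invariant. Thus the bundle is twisted.

Let $Z$ be noncyclic. If there is no singular fiber, then $Y=\P^1\times\P^1$, because a negative section would be invariant. By $(\ast)$ the kernel for the other projection has odd order. It is therefore cyclic, and the previous case applies.

Suppose there is a singular fiber. Its node is fixed by $Z$, so $Z$ does not contain $V$. Hence $Z=D_{2n}$ with $n\ge3$ odd. The subgroup preserving both branches at the node is abelian, so an involution $\tau\in Z$ exchanges the two components. Thus $\tau$ preserves no section, and the horizontal part $C$ of $Y^\tau$ is irreducible. By (\ref{local})(1), $C\cong\P^1$.

The two fixed points of $\Z/n\subset Z$ on a general fiber have different tangent characters. They sweep out two sections, which $G$ permutes and $\tau$ exchanges. Let $B$ be a Sylow $2$-subgroup of $G$ containing $\tau$. Then $B\cap Z=\langle\tau\rangle$ is central in $B$. So $B=\langle\tau\rangle\times B'$, where $B'$ preserves each section. Since $G/Z$ is noncyclic polyhedral, its order is even, and $B'$ contains an involution $\tau'$. It preserves $C$ and has a fixed point there. Then $\langle\tau,\tau'\rangle\cong V$ has a fixed point, contradicting (\ref{local})(2).
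\end{proof}

\begin{prop}\label{twisted}
If $Y$ is a twisted conic bundle, then $G$ is a twisted extension, with $\chi$ given by the action on $\{E,E'\}$. If moreover $\epsilon_1=\epsilon_2=1$, then a relatively minimal model of $Y$ is $\P^1\times\P^1$.
\end{prop}
\begin{proof}
The group $Z$ acts on the normal bundles of $E$ and $E'$ by faithful characters which are inverse to each other. Hence $G$ acts on $Z$ through $\chi$. The preimage of a cyclic subgroup of $\ker\chi\subset\bar G$ is abelian and fixes a point of $E$, so it is cyclic.

Now let $Y$ be relatively minimal, and suppose it has a singular fiber. Its two components are exchanged by some element of $G$. Choose coordinates $u,v$ on the tangent space at the node, such that the map to the base has leading term $uv$. The group $Z$ preserves the component meeting $E$, so it acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. It therefore has only one further fixed point on each component, and $E,E'$ meet different components.

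It follows that $\chi$ is nontrivial on the stabilizer of the fiber. After moving the fiber in its orbit, this stabilizer is $\langle z,x_i\rangle$ with $i=1$ or $2$. Then $x_i$ acts by $(u,v)\mapsto(\alpha v,\beta u)$, where $\alpha\beta$ is a primitive $n_i$-th root of unity. So $\epsilon_i$ acts as $(\alpha\beta)^{n_i/2}=-1$, and $\epsilon_i\neq1$.

Thus if $\epsilon_1=\epsilon_2=1$, there is no singular fiber. A Hirzebruch surface with two disjoint sections of equal self-intersection is $\P^1\times\P^1$.
\end{proof}

\medskip
\noindent{\bf The Case of del Pezzo Surfaces}

\begin{lemma}\label{toric}
Suppose that $G$ preserves an open torus $T=(\C^*)^2\subset Y$, so that $G\subset T:\GL_2(\Z)$. Let $W$ be its image in $\GL_2(\Z)$. If $W\cong\Z/4$ or $3$ divides $|W|$, then $G$ is of type {\rm (I)}, {\rm (IV)} or {\rm (V)}.
\end{lemma}
\begin{proof}
The group $A=G\cap T$ has a fixed point on a smooth $G$-equivariant toric compactification of $T$, so it is cyclic.

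Suppose $W$ is generated by an element $w$ of order $k\in\{3,4,6\}$. Then $\Phi_k(w)=0$, and $w-1$ is an isogeny of $T$. So a lift of $w$ to $G$ has a fixed point in $T$, and hence has order $k$. Thus $G=A:\Z/k$ is of type (IV).

Otherwise $W$ is $S_3$ or $D_{12}$. An element $w\in W$ of order $3$ is a commutator, so it acts trivially on the cyclic group $A$. Hence $|A|$ divides $\det(w-1)=3$.

Let $W=S_3$. Then either $G=S_3$, or $G$ is nonabelian of order $18$ and contains $A:\Z/3=(\Z/3)^2$. In the latter case $G$ is $\Z/3\times S_3\cong\Z/3:\Z/6$, of type (IV), or $(\Z/3)^2:\Z/2$, of type (V).

Let $W=D_{12}$. A Sylow $2$-subgroup of $G$ is generated by commuting involutions $\iota$ and $\tau$, lying over $-1$ and over a reflection. The four fixed points of $\iota$ in $T$ form an affine plane over $\F_2$. The reflections in $W$ are nontrivial modulo $2$, so $\tau$ acts on this plane as a transposition. Then $\langle\iota,\tau\rangle\cong V$ has a fixed point, which is impossible.
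\end{proof}

\begin{prop}\label{delpezzo}
Let $Y$ be a del Pezzo surface with $\Pic(Y)^G\cong\Z$. Then $G$ is of type {\rm (I)}, {\rm (IV)} or {\rm (V)}, or $Y$ is $G$-birational to a conic bundle.
\end{prop}
\begin{proof}
Either $K_Y^2\le6$, or $Y$ is $\P^2$ or $\P^1\times\P^1$. Note that if the Euler number $\Eu(Y)$ is odd, then every $2$-group has a fixed point on $Y$, so $G$ does not contain $V$.

\emph{Degree at most $4$.} Prokhorov \cite[Theorem 1.2]{Pr} proved the following: if $K_Y^2\le4$, $\Pic(Y)^G\cong\Z$, and no nontrivial element fixes a curve of positive genus pointwise, then $K_Y^2=4$ and $G\cong\Z/3:\Z/4$. This applies by (\ref{local})(1), and the group is of type (I).

\emph{Degree $5$.} Here $\Aut(Y)=S_5$ and $\Eu(Y)=7$. A subgroup of $S_5$ not containing $V$ is cyclic, $S_3$, $D_{10}$ or the Frobenius group $\Z/5:\Z/4$. These are of type (I) or (IV).

\emph{Degree $6$.} Here $\Aut(Y)=T:D_{12}$. The group $W$ preserves none of the three conic bundle classes, so $3$ divides $|W|$. Apply (\ref{toric}).

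\emph{The plane.} An intransitive group fixes a point, so it is of type (I). A transitive imprimitive group permutes three coordinate points transitively, and (\ref{toric}) applies. The primitive groups are $A_5$, $A_6$, $\PSL_2(\F_7)$, the Hessian group of order $216$, and its subgroups of orders $36$ and $72$ \cite[Theorem 4.8]{DI}. The first three contain $V$. The Hessian group contains the diagonal $(\Z/3)^2$, which has a fixed point. The last two are of type (V).

\emph{The quadric.} Let $G^0\subset G$ be the subgroup of index $2$ which preserves both rulings. The two groups in $(\ast)$ are conjugate in $G$, hence trivial. So $G^0$ acts faithfully on each factor. We may assume $G^0\ne1$.

Suppose $G^0$ is $A_4$, $S_4$ or $A_5$. These groups have trivial center and automorphism groups $S_4,S_4,S_5$. So $G$ is $G^0\times\Z/2$, $S_4$ or $S_5$. In each case some involution $\tau\notin G^0$ commutes with an involution $\tau'\in G^0$. The fixed locus of $\tau$ is the graph of an automorphism of $\P^1$, and $\tau'$ has a fixed point on it. This contradicts (\ref{local})(2).

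So $G^0$ is cyclic or dihedral. It has a nontrivial cyclic subgroup of index at most $2$ which is normal in $G$. (If $G^0=V$, take a central involution of the $2$-group $G$ lying in $G^0$.) In suitable coordinates the fixed locus of this subgroup is $\{0,\infty\}^2$. Hence $G$ preserves the standard torus, and $|W|\le4$. If $W\cong\Z/4$, apply (\ref{toric}). Otherwise $W\subset\{\pm1,\pm w\}$, where $w$ exchanges the coordinates $x,y$. Blowing up $(0,0)$ and $(\infty,\infty)$ then turns $x/y$ into a $G$-conic bundle.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
Necessity follows from (\ref{delpezzo}), (\ref{conic}), (\ref{twisted}) and (\ref{extension}). Actions of the groups of types (I)--(IV) are constructed in the next section.

For type (V) we recall the example of \cite[3.5, 3.7]{Xu}. The group $(\Z/3)^2:Q_8$ acts on $\P^2$, and the curves fixed by its nontrivial elements are the nine lines $X_i^3=X_j^3$. They meet in twelve triple points, with stabilizers $S_3$. Blow up these points and contract the resulting nine disjoint $(-3)$-curves. The action on the new surface has IFP.
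\end{proof}

\begin{rem}\label{comparison}
The group $\GL_2(\F_3)$ belongs to none of the five classes of \cite[1.2]{Xu}. It contains $V$, which excludes (1). It is not polyhedral and has a unique minimal normal subgroup, which excludes (2). Its order excludes (3) and (5). It has no dihedral subgroup of index $2$, which excludes (4).

It is lost in \cite[3.11]{Xu}, where the exceptional conic bundles $uv=f(s,t)$ are discarded on the ground that a curve of positive genus is fixed. However, the automorphisms $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ fix only rational curves.

As for degree $6$, the standard quadratic involution inverts the torus. Together with $\Z/n:\Z/3$ it therefore generates $\Z/n:\Z/6$, in which it is not central for $n>1$.
\end{rem}

\section{Groups Acting on Log del Pezzo Surfaces}

In this section we prove (\ref{main2}). We first exclude type (V), and then construct actions of the other groups with quotients of any given rank. If $G$ acts with IFP on a log del Pezzo surface $S$, then $S/G$ is log del Pezzo of rank $\dim(\Cl(S)\otimes\Q)^G$.

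We need the orbifold Bogomolov--Miyaoka--Yau inequality (\cite[1.8.1]{KM}, see also \cite[(1.3)]{Ko}). If $R$ is a log del Pezzo surface of rank one whose singular points have local groups $\Gamma_i$, then
\begin{equation}\label{bmy}
\sum_i\Bigl(1-\frac1{|\Gamma_i|}\Bigr)\le3 .
\end{equation}

The next statement is proved in \cite[4.4]{Xu} for the action recalled above. We give a proof which depends only on the group.

\begin{prop}\label{hessian}
No group of type {\rm (V)} acts with {\rm IFP} on a log del Pezzo surface.
\end{prop}
\begin{proof}
It suffices to treat $G=(\Z/3)^2:\Z/2$. As in \cite[4.2]{Xu}, run the equivariant minimal model program, which preserves IFP. Suppose it ends with a $\P^1$-fibration over $\P^1$. An element acting trivially on the base fixes a curve, so $G$ is polyhedral, which is false. So we may assume that $R=S/G$ has rank one.

Each of the four subgroups of order $3$ is normal and has a fixed point, by the holomorphic Lefschetz formula on a resolution. No stabilizer contains $(\Z/3)^2$, by (\ref{local})(3). This gives four distinct singular points of $R$ with $|\Gamma_i|\ge3$, and by \eqref{bmy} there are no others. Let $G_1,\dots,G_4$ be the corresponding stabilizers. An involution also has a fixed point, so we may assume $G_1\cong S_3$.

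Let $U$ be the $2$-dimensional irreducible representation of $G$ whose kernel is the subgroup of order $3$ in $G_1$. Then $\dim U^{G_1}=1$, and $U^{G_i}=0$ for $i>1$. Since $\Eu(R^{sm})=3-4$, the multiplicity of $U$ in $\sum_j(-1)^jH^j(S,\C)$ is
$$2\Eu(R^{sm})+\sum_i\dim U^{G_i}=-1 .$$
This is impossible, because $H^j(S,\C)=0$ for odd $j$.
\end{proof}

For types (I)--(III) we use a variant of the exceptional conic bundles of \cite[5.2]{DI}. Let $a,b\ge1$, and let $f\neq0$ be a binary form of degree $a+b$, possibly with multiple roots. Put
$$S_f=\{uv=f(s,t)\}\subset\P(1,1,a,b).$$
The chart $u\ne0$ is $\C^2/\mu_a$, with coordinates $s,t$, and the chart $v\neq0$ is $\C^2/\mu_b$. The charts $s\ne0$ and $t\ne0$ have only singularities of type $A$. By adjunction $-K_{S_f}\sim2h$, where $h$ is the class of $\mathcal O(1)$. So $S_f$ is a log del Pezzo surface.

Over each root $q\in\P^1$ of $f$ lie two curves $C_q\subset\{u=0\}$ and $C_q'\subset\{v=0\}$, with $C_q+C'_q\sim h$. The complement of the curves $C_q$ is $\C^2/\mu_a$, which has finite class group and only constant units. Hence the $C_q$ form a basis of $\Cl(S_f)\otimes\Q$.

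The first construction is a hypersurface version of \cite[5.2]{Xu}.

\begin{prop}\label{conI}
Let $G$ be of type {\rm (I)} and $\rho\ge1$. Then $G$ acts with {\rm IFP} on some $S_f$, with a quotient of rank $\rho$.
\end{prop}
\begin{proof}
If $G$ is not cyclic, write $G=\Gamma/\mu_a$ with $\Gamma$ nonabelian small and $a\in\{1,2\}$. Let $f$ be the reduced form vanishing on $\rho$ general $\Gamma$-orbits in $\P^1$. If $G$ is cyclic, let $\Gamma=G$ act by scalars, put $a=1$, and let $f$ have $\rho$ double roots. In both cases $b=\deg f-a>0$.

Write $f\circ\gamma=\theta(\gamma)f$, and let $\gamma\in\Gamma$ act by
$$(s,t,u,v)\mapsto(\gamma(s,t),\,u,\,\theta(\gamma)v).$$
The subgroup $\mu_a$ acts trivially, and $G$ acts freely on the chart $\C^2/\mu_a$ away from the origin. The stabilizer of $C_q$ in $\Gamma$ consists of scalars $\lambda$. If, say, $t\neq0$ at $q$, then $\lambda$ multiplies the coordinate $v/t^b$ of $C_q$ by $\lambda^a$. So the action has IFP. The basis $\{C_q\}$ is permuted with $\rho$ orbits.
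\end{proof}

\begin{prop}\label{conII}
Let $G$ be of type {\rm (II)} or {\rm (III)} and $\rho\ge1$. Then $G$ acts with {\rm IFP} on some $S_f$, with a quotient of rank $\rho$.
\end{prop}
\begin{proof}
Present $G$ by \eqref{pres}, as in the last part of (\ref{extension}). Let $\bar G\subset\PGL_2$ be the triangle group of signature $(2,2k,l)$, which is $D_{4k}$ or $S_4$. Define $\chi$ by $\chi(\bar x_1)=\chi(\bar x_2)=-1$. Let $q_i$ be a fixed point of $\bar x_i$. The orbits of $q_1,q_2,q_3$ are the three nonfree orbits, and all orbits have even length. Let $f_1,f_2$ be the reduced forms of the orbits of $q_1,q_2$, and let $g_1,\dots,g_{\rho-1}$ be those of distinct free orbits. Put
$$f=f_1^{2/d}f_2^{2/e}g_1\cdots g_{\rho-1},\qquad a=b=\tfrac12\deg f .$$

\noindent Step (1): \emph{the action.} The group $\C^*$ acts on $S_f$ by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. Since $f$ is semi-invariant, $\bar x_1$ and $\bar x_2$ lift to automorphisms $x_1,x_2$ of the form
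$$(s,t,u,v)\mapsto(\gamma(s,t),\,\alpha v,\,\beta u).$$
They invert $\C^*$. An element of $\langle x_1,x_2\rangle$ which is trivial on $\P^1$ is a word of even length, so it lies in $\C^*$.

The fiber over $q_3$ of the projection $(s:t)$ is a hyperbola $uv=\mathrm{const}$. On it $x_3=x_1x_2$ acts by multiplying $u$ by a constant. Composing $x_1$ with an element of $\C^*$, we make this constant a primitive $ml$-th root of unity. Then $z=x_3^l$ generates $\mu_m\subset\C^*$.

Next choose $s,t$ so that $q_2=(0:1)$ and $\bar x_2$ is diagonal, and put $\nu=2/e$. In the chart $t=1$,
$$x_2(s,u,v)=(\lambda s,\alpha v,\beta u),\qquad\alpha\beta=\lambda^\nu,$$
where $\lambda$ is a primitive $2k$-th root of unity. So $x_2^2$ multiplies both $u$ and $v$ by $\lambda^\nu$, and $x_2^{2k}=(-1)^\nu=z^{m/e}$. The same computation at $q_1$ gives $x_1^2=z^{m/d}$. Thus $\langle x_1,x_2\rangle$ satisfies the relations \eqref{pres} and has order at least $m|\bar G|$. Hence it is $G$, and $|G|=m|\bar G|$.

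\smallskip
\noindent Step (2): \emph{fixed curves.} A horizontal curve can be fixed only by elements of $\mu_m$. But $\mu_m$ acts faithfully on every component of every fiber. This leaves the fibers over $q_1,q_2,q_3$. The stabilizer $\langle x_3\rangle$ of the last one acts faithfully on it by construction.

The components over $q_2$ are the $u$-axis and the $v$-axis. The elements preserving them are $\zeta x_2^{2j}$, with $\zeta\in\mu_m$ and $0\le j<k$. They act on the two axes by $\zeta^{\pm1}\lambda^{\nu j}$. If one of these numbers is $1$, then $\lambda^{\nu jm}=1$, that is, $k$ divides $jm/e$. As $\gcd(k,m/e)=1$, we get $j=0$ and then $\zeta=1$. The fiber over $q_1$ is treated in the same way, with $(1,d)$ in place of $(k,e)$.

\smallskip
\noindent Step (3): \emph{the rank.} Modulo $h$, an element $g$ sends $C_q$ to $\chi(g)C_{gq}$. Therefore the dimension of the invariants of $(\Cl(S_f)\otimes\Q)/\Q h$ is the number of orbits of roots whose stabilizers lie in $\ker\chi$. This number is $\rho-1$.
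\end{proof}

\begin{prop}\label{conIV}
Let $G$ be of type {\rm (IV)} and $\rho\ge1$. Then $G$ acts with {\rm IFP} on a toric log del Pezzo surface, with a quotient of rank $\rho$. The surface can be chosen so that the primitive vectors of its rays generate the lattice.
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $k$-th root of unity and $N=\Z[\zeta]$. Let $N'\supset N$ be the inverse of the ideal $(n,\zeta-r)$. Then $N'/N\cong\Z/n$, with $\zeta$ acting as $r$. So $G=(N'/N):\mu_k$ acts on the torus $N\otimes\C^*$, and each nontrivial element has finitely many fixed points there.

We look for a $\mu_k$-invariant convex polygon with $\rho$ orbits of vertices, such that the vertices lie in $N$, generate $N$, and are primitive in $N'$. The fan over its faces then defines a toric log del Pezzo surface with a $G$-action, and the quotient has rank $\rho$. Elements outside $N'/N$ preserve no boundary curve. A nontrivial element of $N'/N$ fixes no boundary curve pointwise, because the vertices are primitive in $N'$. So the action has IFP.

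The vector $1$ is primitive in $N'$, since otherwise $N'/N$ would contain $p^{-1}N/N\cong(\Z/p)^2$ for some prime $p$. So for $\rho=1$ we take $\mu_k$ as the set of vertices.

Let $\rho\ge2$. Approximating points of a circle and clearing denominators, we find $w_j=a_j+b_j\zeta\in N$ $(1\le j\le\rho)$ with $b_j\ne0$, whose $\mu_k$-orbits are the $k\rho$ vertices of a convex polygon. Let $c$ be a large integer divisible in $N$ by $n$, by all the $b_j$ and by $w_1-w_2$. The orbits of $v_j=1+cw_j$ are again the vertices of a convex polygon. A prime ideal containing $v_1$ and $v_2$ would contain $c$, hence $1$. So the vertices generate $N$.

Suppose $v_j/p\in N'$ for a prime $p$. If $p\mid c$, then $1/p\in N'$, which is false. If $p\nmid c$, then $p\nmid n$, so $v_j/p\in N$. This gives $p\mid cb_j$, which is also false.
\end{proof}

Theorem (\ref{main2}) follows from (\ref{main}) and the four propositions above.

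\section{The Groups $\pi_1(R^{sm})$ in Each Rank}

We first check that the surfaces just constructed give all the groups claimed in (\ref{main3}).

\begin{prop}\label{realize}
Let $G$ be of one of the types {\rm (I)--(IV)}, and let $\rho\ge1$. If $G$ is special, assume $\rho\ge2$. Then $G\cong\pi_1(R^{sm})$ for a log del Pezzo surface $R$ of rank $\rho$.
\end{prop}
\begin{proof}
We take $R=S/G$ with $S$ as in Section 4. The preimage of $R^{sm}$ is $S^{sm}$ minus a finite set, and $G$ acts freely on it. So it suffices to show that $\pi_1(S^{sm})=1$.

For a toric surface, $\pi_1(S^{sm})$ is the quotient of the lattice by the span of the primitive vectors of the rays. This settles (\ref{conIV}).

The surface $S_f$ contains $\C^2$ as an open set if $a=1$, or if $f$ has a simple root. In the second case write $f(s,1)=s\varphi(s)$ with $\varphi(0)\ne0$. The morphism
$$(u,w)\mapsto(s,u,v)=(uw,\,u,\,w\varphi(uw))$$
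to the chart $t=1$ is injective and birational, hence an open immersion. In both cases $\pi_1(S_f^{sm})=1$.

This covers (\ref{conI}). It also covers (\ref{conII}), unless $\rho=d=e=1$. In that case $G$ is special, or it is one of $P^{1,1}_{m,1}\cong P^{1,1}_{1,m}\cong D_{4m}$ and $O_1(S_4)=S_4$. These last groups are of type (I).
\end{proof}

It remains to exclude the special groups in rank one. From now on cohomology has coefficients in $\F_2$, and characters of order $2$ are regarded as classes in $H^1$. We recall some facts from \cite[IV.2]{AM}. On a cyclic group of order divisible by $4$, every class of degree one has square zero. On $Q_8$, every class of degree one has cube zero. For a generalized quaternion group of order at least $16$, $H^1$ has a basis $\alpha,\beta$ with $\alpha\beta=0$ and $\alpha^3=\beta^3$, and $\delta=\alpha+\beta$ is the character with cyclic kernel. Hence
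\begin{equation}\label{quat}
\delta^3=0,\qquad\psi\delta^2=\psi^3\quad\text{for all }\psi\in H^1 .
\end{equation}

\begin{thm}\label{obstruction}
Let a special group $G$ act with {\rm IFP} on a log del Pezzo surface $S$, and assume that $R=S/G$ has rank one. Then $\pi_1(S^{sm})$ has a subgroup of index $2$. In particular it contains $\Z/2$.
\end{thm}
\begin{proof}
Assume on the contrary that $H^1(S^{sm})=0$. Let $p_1,\dots,p_\sigma$ be the singular points of $R$. Denote their local groups by $\Gamma_i$ and their links by $L_i=S^3/\Gamma_i$. Let $G_i\subset G$ be the stabilizer of a point over $p_i$. It is a quotient of $\Gamma_i$, defined up to conjugacy.

\smallskip
\noindent Step (1): \emph{a birational model.} By (\ref{special}), (\ref{delpezzo}) and (\ref{conic}), $S$ is birational to a twisted conic bundle. Since $G$ has no cyclic subgroup of index $2$, the signature of any such bundle is $(2,2k,l)$ with $k\ge2$.

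We claim that $\epsilon_1=\epsilon_2=1$. For $l=3$ this holds because $G$ does not contain $Q_8$. Let $l=2$ and suppose $\epsilon_i\ne1$. Then $m$ is even, so the orders of $x_i$ and $x_3$ are divisible by $4$. Their $2$-parts are conjugate into the rotation subgroup of a dihedral Sylow $2$-subgroup. So their images in the abelianization $V$ of $\bar G=D_{4k}$ generate a cyclic group. But these images generate $V$, which proves the claim.

By (\ref{twisted}) we may take $Y=\P^1\times\P^1$, with $G$ preserving both rulings. By $(\ast)$ one projection has a kernel of odd order, and it is twisted by (\ref{conic}). From now on the notation refers to this projection. Thus $m\ge3$ is odd, $k\ge2$, $\gcd(m,k)=1$, and $x_1,x_2$ have orders $2$ and $2k$.

\smallskip
\noindent Step (2): \emph{three singular points.} The section $E$ is fixed pointwise by $Z$, so it is contracted to a point of $S$. The stabilizer $G_E$ of this point is of type (I) and contains $\ker\chi\subset G$. Hence $G_E=\ker\chi$.

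Let $F$ be a fiber preserved by $x_2$. Since $x_2$ exchanges two points of $F$, the element $x_2^2\neq1$ fixes $F$ pointwise. So $F$ is contracted to a point whose stabilizer $G_F$ contains $\langle z,x_2\rangle$. The only larger subgroups are $G$ and, if $l=3$, a copy of $P^{1,1}_{m,2}$. They are not of type (I). Hence
$$G_F=\langle z,x_2\rangle=\Z/m:\Z/2k .$$

Let $p_E,p_F$ be the images of these two points in $R$. Their local groups are not cyclic, because $G_E$ and $G_F$ are not. The involution $x_1$ has a fixed point on $S$, whose image we call $p'$. Since $x_1$ is not conjugate into $G_E$ or $G_F$, the points $p_E,p_F,p'$ are distinct.

\smallskip
\noindent Step (3): \emph{duality.} Let $M$ be the compact $4$-manifold obtained from $R$ by removing open conical neighborhoods of the $p_i$. Its $G$-cover has $H^1=0$ by assumption. By the five-term exact sequence, $H^1(G)=H^1(M)$, and $H^2(G)\to H^2(M)$ is injective.

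We have $\Eu(M)=3-\sigma$. Since $R$ is simply connected, $H^3(M)\cong H_1(M,\partial M)$ has dimension $\sigma-1$. Therefore $\dim H^2(M)=\dim H^1(M)+1$.

As $m$ is odd, $H^*(G)=H^*(\bar G)$, where $\bar G$ is $D_{4k}$ or $S_4$. Squaring embeds $H^1(\bar G)$ in $H^2(\bar G)$, because $\bar G$ has no character of order $4$. Let $\omega\in H^2(\bar G)$ be the class of the binary extension in $\SL_2(\C)$. It is not a square, since over $V\subset\bar G$ this extension is nonabelian. Comparing dimensions, we get
$$H^2(M)=H^2(G)=\{\psi^2:\psi\in H^1(G)\}\oplus\F_2\,\omega .$$

Let $I$ be the set of singular points $p_i$ with $\chi|_{G_i}\ne0$. It contains $p_F$ and $p'$, but not $p_E$. For $p_i\in I$ define a linear form on $H^2(G)$ by
$$c_i(\eta)=\langle\chi\cup\eta,[L_i]\rangle .$$
We claim that for every subset $J\subset I$,
\begin{equation}\label{relation}
\sum_{p_i\in J}c_i=0\quad\Longleftrightarrow\quad J=\emptyset\text{ or }J=I .
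\end{equation}
Indeed, the sequence $H^1(M)\to H^1(\partial M)\to H^2(M)^*$ is exact by Lefschetz duality. So the sum vanishes if and only if some $\psi\in H^1(G)$ restricts to $\chi$ on the links of the points of $J$ and to $0$ on all other links. Such a $\psi$ vanishes on $G_E=\ker\chi$, so it is $0$ or $\chi$. This proves \eqref{relation}. In particular $c_F\neq0$.

\smallskip
\noindent Step (4): \emph{the case $k$ odd.} Here $l=2$, and
$$G=D_{2m}\times D_{2k},\qquad G_E=\Z/m\times D_{2k},\qquad G_F=D_{2m}\times\Z/k .$$
The proof of \eqref{relation} applies equally to the character with kernel $G_F$, with the roles of $p_E$ and $p_F$ exchanged. Since $m,k\ge3$ are odd and coprime, we may therefore assume $m\ge5$.

The small group $\Gamma_F$ maps onto $D_{2m}$. By the list of small groups it has a cyclic subgroup of index $2$, which must be the kernel of $\chi$. A Sylow $2$-subgroup of $\Gamma_F$ is cyclic of order at least $4$ or generalized quaternion, and $\chi$ has cyclic kernel on it. By the facts recalled above, $\chi^3=0$ on this subgroup, hence on $L_F$. But $H^2(G_F)$ is spanned by $\chi^2$. So $c_F=0$, a contradiction.

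\smallskip
\noindent Step (5): \emph{the case $k$ even.} Now $H^1(G_F)=\{0,\chi\}$, and $\chi^2=0$ on $G_F$. So $c_F$ vanishes on squares, and
$$c_F(\chi^2)=0,\qquad c_F(\omega)=1 .$$
Note that $\langle x_1\rangle$ is a maximal cyclic subgroup of $G$, and that every involution outside $\ker\chi$ is conjugate to $x_1$. Both facts hold in $\bar G$, as $k$ is even. They lift to $G$ because the preimage of $\langle\bar x_1\rangle$ is $D_{2m}$ with $m$ odd.

\smallskip
Subcase (1): \emph{all local groups other than $\Gamma_E$ and $\Gamma_F$ are cyclic.} Let $J\subset I$ be the set of points for which $G_i$ is conjugate to $\langle x_1\rangle$. Then $p'\in J$ and $p_F\notin J$.

If $G_i$ is cyclic and $\chi^2\ne0$ on $G_i$, then $G_i$ contains an involution outside $\ker\chi$, so $p_i\in J$. Hence $c_i(\chi^2)=0$ for all $p_i\in I\setminus J$. By \eqref{relation} applied to $I$, we get $\sum_Jc_i(\chi^2)=0$. For $p_i\in J$, the form $c_i$ factors through $H^2(\langle x_1\rangle)=\F_2\,\chi^2$. Thus $\sum_Jc_i=0$, contradicting \eqref{relation}.

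\smallskip
Subcase (2): \emph{there is a third noncyclic local group.} Noncyclic small groups have order at least $8$, and $3\cdot\frac78+\frac12>3$. So $\sigma=3$ by \eqref{bmy}, and $I=\{p_F,p'\}$. By \eqref{relation} the forms attached to these two points are equal. Thus $\chi\omega\ne0$ and $\chi^3=0$ on the link of $p'$.

Let $Q$ be a Sylow $2$-subgroup of the local group of $p'$ whose image $D\subset G$ contains $x_1$. The manifold $S^3/Q$ covers the link with odd degree, and $H^3(Q)=H^3(S^3/Q)$. Hence
\begin{equation}\label{last}
\chi\omega\ne0\quad\text{and}\quad\chi^3=0\qquad\text{in }H^3(Q).
\end{equation}
If $D$ is cyclic, then $D=\langle x_1\rangle$ and $\omega=\chi^2$ on $D$. This contradicts \eqref{last}. So $D$ is dihedral, and
$$Q=\langle a,b\mid a^N=b^2,\ bab^{-1}=a^{-1}\rangle,$$
where $N$ is a power of $2$ with $2N\ge|D|$. Lift the images of $a,b$ to elements $\tilde a,\tilde b$ of the binary extension of $D$. Then $\tilde a$ has order $|D|$, $\tilde b^2=-1$, and $\tilde b$ inverts $\tilde a$.

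If $2N=|D|$, the lifts satisfy both relations, so $\omega=0$ on $Q$. This contradicts \eqref{last}. If $2N>|D|$, then $|Q|\ge16$, and the lifts satisfy the second relation but not the first. The same is true of the lifts $a\mapsto0$, $b\mapsto1$ of $\delta$ to $\Z/4$. So the two extensions of $Q$ agree, that is, $\omega=\delta^2$ on $Q$. Now \eqref{quat} gives $\chi\omega=\chi^3$, which again contradicts \eqref{last}.
\end{proof}

\begin{proof}[Proof of (\ref{main3}) and (\ref{homology})]
Let $R$ be a log del Pezzo surface, and let $S\to R$ extend the universal cover of $R^{sm}$. Then $\pi_1(R^{sm})$ acts on $S$ with IFP, and $\pi_1(S^{sm})=1$. By (\ref{main2}) the group is of one of the types (I)--(IV). By (\ref{obstruction}) it is not special if $\rho(R)=1$. The converse is (\ref{realize}).

For the corollary we abelianize. Type (I) gives exactly the cyclic groups and $V\times\Z/k$ with $k$ odd. In type (II) the abelianization maps onto $V$ and satisfies $x^4=1$ and $y^2\in\langle x^2\rangle$, so it is $V$ or $\Z/2\times\Z/4$. Type (III) gives $\Z/2$. Type (IV) gives $\Z/j\times\Z/k$, where $j=\gcd(n,r-1)$ divides $\Phi_k(1)$, which is $3,2,1$ for $k=3,4,6$. Finally, each group in the corollary is itself of type (I) or (IV), so it occurs in every rank.
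\end{proof}

\end{document}
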